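\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbf{E}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Feedback arc sets and forbidden bipartite subgraphs]{A short proof for feedback arc sets in digraphs with a forbidden bipartite subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\beta(G)$ be the least number of edges that must be removed from an oriented graph $G$ to destroy all of its directed cycles. Fox, Himwich, and Mani proved that if $G$ has $m$ edges and contains no copy of a fixed bipartite oriented graph $B$, then $\beta(G)\le m/2-cm^{3/4+\eps}$, where $c,\eps>0$ depend only on $B$. Their proof compares the numbers of copies of different orientations of $B$ and uses an approximate form of Sidorenko's conjecture.

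We give a short, self-contained proof that only counts stars. It needs no tool beyond the inequalities of H\"older and Jensen, and it gives an absolute constant $c$. As a supplement, we show that adding Grothendieck's inequality to the argument gives $\eps=1/(8r-4)$, where $r$ is the size of the smaller part of $B$. This is optimal for every orientation of $K_{r,s}$ with $r\ge2$ and $s>(r-1)!$.
\end{abstract}

\maketitle

\section{Introduction}
In this article a \textit{digraph} $G=(V,E)$ is an orientation of a finite simple graph, and $(v,w)\in E$ denotes an edge from $v$ to $w$. The \textit{degree} $d(v)$ counts the edges at $v$ in both directions.

\begin{defn}
A \textit{feedback arc set} of $G$ is a set of edges that meets every directed cycle. We write $\beta(G)$ for the smallest size of such a set. If $G$ has $m$ edges, its \textit{directed surplus} is $\pi(G):=m/2-\beta(G)$.
\end{defn}

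The edges that point backwards in an ordering of $V$ form a feedback arc set. A random ordering thus shows that $\pi(G)\ge0$, and the extremal problem is to determine how fast $\pi(G)$ must grow with $m$. For tournaments, Spencer~\cite{SPE71} proved that $\pi(G)=\Omega(m^{3/4})$, and random tournaments attain this order of magnitude~\cite{VEG83}. Berger and Shor~\cite{BS97} showed that every digraph has $\pi(G)=\Omega\big(\sum_v\sqrt{d(v)}\big)$, from which the bound $\Omega(m^{3/4})$ follows in general.

\subsection*{Forbidden subgraphs}
A digraph is \textit{$B$-free} if it has no subgraph, induced or not, isomorphic to the digraph $B$. When $B$ is not bipartite, random orientations of complete bipartite graphs show that this hypothesis does not raise the exponent $3/4$. The main theorem of Fox, Himwich, and Mani says that in all other cases it does.

\begin{thm}[{\cite[Theorem 1.3]{FHM}}]\label{t:fhm}
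Given a bipartite digraph $B$, there exist $c,\eps>0$ such that every $B$-free digraph $G$ with $m$ edges has $\beta(G)\le m/2-cm^{3/4+\eps}$.
\end{thm}

The proof in~\cite{FHM} first finds many copies of the underlying graph of $B$, using the approximate form of Sidorenko's conjecture due to Conlon, Fox, and Sudakov~\cite{CFS10}. A counting lemma then shows that all orientations of this graph occur about equally often unless $G$ has large directional discrepancy. Further lemmas relate the discrepancy to the surplus, and sparse digraphs are handled by the Berger--Shor theorem.

Our purpose is to give a simpler proof of Theorem~\ref{t:fhm}, in the following explicit form.

\begin{thm}\label{t:main}
Let $r,s$ be positive integers, let $B$ be a bipartite digraph with parts of sizes at most $r$ and $s$, and put $k=r+\lceil\log_2s\rceil$. Every $B$-free digraph $G$ with $m$ edges satisfies
$$\beta(G)\le\frac m2-\frac1{28}\,m^{\frac34+\frac1{16k-12}}.$$
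\end{thm}

The proof occupies Sections~\ref{s:prelim} and~\ref{s:main} and quotes no result about graphs. It does not count copies of $B$. We use $B$-freeness only to see that, for any $k$ vertices, some pattern of edge directions is missing from their common neighborhood. Expanding a product then bounds the number of stars in $G$ by means of the surplus. This bound holds at every density and for every vertex subset. The one inequality for the surplus that it requires also gives the Berger--Shor bound in a few lines.

Nothing is lost in the exponent. The value obtained in~\cite{FHM} is $\eps=1/(16t-12)$, where $t$ is the least number of edges in a bipartite graph that contains the underlying graph of $B$ as a spanning subgraph and has a vertex complete to the other part. Isolated vertices of $B$ affect only the constant $c$. If there are none and the parts have sizes $r$ and $s$, then such a graph is connected, so $t\ge r+s-1\ge k$. As in~\cite{FHM}, the proof gives a randomized linear-time algorithm; see Remark~\ref{r:alg}.

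Several ingredients come from earlier work. The division of the vertices by degree is taken from~\cite{FHM}. That the surplus is at least a constant times the cut norm of the signed adjacency matrix appears in work of Charikar, Makarychev, and Makarychev~\cite{CMM07} and in~\cite[Section 2]{FHM}; Lemma~\ref{l:norm} is a version of this fact with a direct proof. The fourth moment method was applied to this problem by Berger~\cite{BER97}. Counting stars goes back to K\H{o}v\'ari, S\'os, and Tur\'an~\cite{KST54}, and Lemma~\ref{l:pattern} is the signed form of a standard observation about shattered sets (see~\cite{SMO24}). The closest relatives of Lemma~\ref{l:edges} are~\cite[Section 3]{FHM} and the results of Amini, Griffiths, and Huc~\cite{AGH11} on biased subgraphs of digraphs with no directed $4$-cycle or $6$-cycle.

\subsection*{The optimal exponent}
The same argument can be pushed further if one is willing to quote Grothendieck's inequality. We do this in Section~\ref{s:sharp}, which is not needed for Theorems~\ref{t:fhm} and~\ref{t:main}.

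\begin{thm}\label{t:sharp}
With $B,r,s$ as in Theorem~\ref{t:main}, every $B$-free digraph $G$ with $m$ edges satisfies
$$\beta(G)\le\frac m2-\frac1{80\sqrt s}\,m^{\frac34+\frac1{8r-4}}.$$
\end{thm}

\begin{rem}
For $r\ge2$ and $s>(r-1)!$, the extremal number of $K_{r,s}$ is $\Theta(n^{2-1/r})$~\cite{KST54,ARS99}. By~\cite[Theorem 1.5]{FHM}, there are then arbitrarily large $K_{r,s}$-free graphs with an orientation of surplus $O(m^{3/4+1/(8r-4)})$. Hence the exponent in Theorem~\ref{t:sharp} is optimal for all orientations of these graphs $K_{r,s}$. In particular, the optimal exponent for the directed $4$-cycle is $5/6$, which proves the first case of~\cite[Conjecture 5.4]{FHM}.
\end{rem}

\section{Preliminaries}\label{s:prelim}
For $U\subset V$, let $e(U)$ be the number of edges inside $U$, and let $d_U(w)$ be the number of neighbors of $w$ in $U$, in either direction. The \textit{signed adjacency matrix} $A$ of $G$ has $A_{vw}=1$ and $A_{wv}=-1$ for each $(v,w)\in E$, and zeros elsewhere. All of our lower bounds on the surplus come from the next lemma.

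\begin{lemma}\label{l:norm}
For every digraph $G$ and every $x\in[-1,1]^V$, we have $\|Ax\|_1\le8\pi(G)$.
\end{lemma}
\begin{proof}
By convexity we may assume that $x\in\{\pm1\}^V$. Choose $y\in\{\pm1\}^V$ so that
$$\|Ax\|_1=y^{T}Ax=\sum_{(v,w)\in E}(y_vx_w-y_wx_v).$$
Partition $V$ into classes $V_1,V_2,V_3,V_4$, indexed modulo $4$, on which $(y_v,x_v)$ equals $(1,1)$, $(-1,1)$, $(-1,-1)$, $(1,-1)$ respectively. List the classes in cyclic order starting from a uniformly random one, and order each class uniformly at random.

Consider an edge from $V_i$ to $V_j$. Its term in the sum is $2$ if $j=i+1$, is $-2$ if $j=i-1$, and is $0$ otherwise. In these three cases it points backwards with probability $1/4$, $3/4$, and $1/2$ respectively. The expected number of backward edges is therefore $m/2-\|Ax\|_1/8$, and this is at least $\beta(G)$.
\end{proof}

Taking $x$ at random recovers the bound of Berger and Shor.

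\begin{cor}\label{c:bs}
Every digraph $G$ satisfies $\sum_{v\in V}\sqrt{d(v)}\le14\pi(G)$.
\end{cor}
\begin{proof}
Let $x$ be uniform in $\{\pm1\}^V$. Then $Z=(Ax)_v$ is a sum of $d(v)$ independent random signs, so $\E Z^2=d(v)$ and $\E Z^4\le3d(v)^2$. H\"older's inequality $(\E Z^2)^3\le(\E|Z|)^2\,\E Z^4$ gives $\E|Z|\ge\sqrt{d(v)/3}$. Sum over $v$, apply Lemma~\ref{l:norm}, and note that $8\sqrt3<14$.
\end{proof}

\section{Forbidding a bipartite subgraph}\label{s:main}
We now prove Theorem~\ref{t:main}. Fix $B,r,s,k$ as in its statement, and let $G$ be $B$-free. We first show that every $k$-tuple of vertices misses a sign pattern, and deduce that small vertex sets span few edges unless the surplus is large. We then apply this to the vertices of high degree.

\begin{defn}
For $u\in V^\ell$ and $\sigma\in\{\pm1\}^\ell$, let $N_\sigma(u)$ be the set of vertices $w$ such that $A_{u_iw}=\sigma_i$ for all $i$.
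\end{defn}

\begin{lemma}\label{l:pattern}
For each $u\in V^r$, some $N_\sigma(u)$ has fewer than $s$ elements. For each $u\in V^k$, some $N_\sigma(u)$ is empty.
\end{lemma}
\begin{proof}
Suppose that $u\in V^r$ and $|N_\sigma(u)|\ge s$ for all $\sigma$. The $u_i$ are distinct, since some $w$ has $A_{u_iw}\ne A_{u_jw}$ whenever $i\ne j$. Also, no $u_i$ lies in any $N_\sigma(u)$. Map the first part of $B$ injectively to the $u_i$. For each of the at most $s$ remaining vertices of $B$, choose $\sigma$ to agree with the directions of its edges, and map it to an unused vertex of $N_\sigma(u)$. This gives a copy of $B$, a contradiction.

For $u\in V^k$, choose $\sigma$ with $|N_\sigma(u_1,\ldots,u_r)|<s$. The $2^{k-r}\ge s$ extensions $\sigma'\in\{\pm1\}^k$ of $\sigma$ give disjoint subsets $N_{\sigma'}(u)$ of this set, so one of them is empty.
\end{proof}

\begin{lemma}\label{l:edges}
Every nonempty $U\subset V$ satisfies $e(U)^k\le8\pi(G)\,|U|^{2k-2}$.
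\end{lemma}
\begin{proof}
For $u\in U^k$ and $I\subset[k]$, put
\begin{equation}\label{e:F}
F_I(u)=\sum_{w\in V}\ \prod_{i\in I}A_{u_iw}\prod_{i\notin I}|A_{u_iw}|.
\end{equation}
Given $u$, take $\sigma$ with $N_\sigma(u)=\emptyset$. Then
\begin{equation}\label{e:expand}
0=2^k|N_\sigma(u)|=\sum_{w\in V}\prod_{i=1}^k\big(|A_{u_iw}|+\sigma_iA_{u_iw}\big)=F_\emptyset(u)+\sum_{I\ne\emptyset}\pm F_I(u),
\end{equation}
so $F_\emptyset(u)\le\sum_{I\ne\emptyset}|F_I(u)|$. We sum this inequality over $u\in U^k$.

If $i\in I$ and the $u_j$ with $j\ne i$ are fixed, then $F_I(u)=(Ax)_{u_i}$ for a vector $x\in\{-1,0,1\}^V$ that does not depend on $u_i$. By Lemma~\ref{l:norm}, the sum of $|F_I(u)|$ over $u_i$ is at most $8\pi(G)$. On the other side, $\sum_uF_\emptyset(u)=\sum_wd_U(w)^k$. Using Jensen's inequality, we obtain
$$|U|\left(\frac{2e(U)}{|U|}\right)^k\le\sum_{w\in U}d_U(w)^k\le2^k\,|U|^{k-1}\cdot8\pi(G),$$
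which rearranges to the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Assume $m\ge1$, and let $P=m^{\frac34+\frac1{16k-12}}$, so that $P^{4k-3}=m^{3k-2}$. If $\sum_v\sqrt{d(v)}\ge P/2$, then $\pi(G)\ge P/28$ by Corollary~\ref{c:bs}. Otherwise, the set $U=\{v:\sqrt{d(v)}\ge m/P\}$ satisfies
$$|U|\le\frac{P/2}{m/P}=\frac{P^2}{2m}\qquad\text{and}\qquad\sum_{v\notin U}d(v)\le\frac mP\sum_{v}\sqrt{d(v)}\le\frac m2.$$
Thus $e(U)\ge m/2$, and Lemma~\ref{l:edges} gives
\[8\pi(G)\ge\left(\frac m2\right)^k\left(\frac{2m}{P^2}\right)^{2k-2}=2^{k-2}P\ge\frac P2.\qedhere\]
\end{proof}

\begin{rem}\label{r:alg}
The proof yields an algorithm that runs in time $O(k(|V|+m))$ and returns a feedback arc set of expected size at most $m/2-P/28$. If $\sum_v\sqrt{d(v)}\ge P/2$, take $x=0$. Otherwise, choose a nonempty $I\subset[k]$ and vertices $u_j\in U$ for $j\ne\min I$, uniformly and independently. Let $x$ be the corresponding vector in the proof of Lemma~\ref{l:edges}, which shows that $\E\|Ax\|_1\ge e(U)^k/|U|^{2k-2}\ge P/2$. Replace the zeros of $x$ by independent random signs. In both cases we now have $\E\|Ax\|_1\ge P/(2\sqrt3)$, by the proof of Corollary~\ref{c:bs} in the first and by convexity in the second. Return the backward edges of the random ordering from Lemma~\ref{l:norm}.
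\end{rem}

\section{Improving the exponent}\label{s:sharp}
In Lemma~\ref{l:edges} we applied Lemma~\ref{l:norm} separately for each choice of the vertices $u_j$ with $j\ne i$. To prove Theorem~\ref{t:sharp}, we treat all of these choices at once, as the coordinates of a vector. The tool for this is Grothendieck's inequality, whose use for cut norms goes back to Alon and Naor~\cite{AN06}. The constant $2$ below follows from a bound of Krivine.

\begin{thm}[\cite{GRO53,KRI79}]\label{t:groth}
If $M$ is a real matrix and $a_v,b_w$ are vectors of norm at most $1$ in a real Euclidean space, then
$$\sum_{v,w}M_{vw}\langle a_v,b_w\rangle\le2\max_{x_w,y_v\in\{\pm1\}}\sum_{v,w}M_{vw}y_vx_w.$$
\end{thm}

Take $M=A$ and choose each $a_v$ optimally. By Lemma~\ref{l:norm}, all vectors $b_w$ of norm at most $1$ satisfy
\begin{equation}\label{e:vector}
\sum_{v\in V}\Big\|\sum_{w\in V}A_{vw}b_w\Big\|_2\le16\pi(G).
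\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Assume $m\ge1$. Put $h=(r-1)/2$ and $\delta=8s\,m^{(r-1)/(2r-1)}$, and note that $\frac34+\frac1{8r-4}=1-\frac{r-1}{4r-2}$.

Repeatedly delete a vertex of current degree less than $\delta$, for as long as there is one. Deleting $v$ removes at most $\min(\delta,d(v))\le\sqrt{\delta d(v)}$ edges, so by Corollary~\ref{c:bs} at most $14\sqrt\delta\,\pi(G)$ edges are removed in all. If at least $m/2$ are removed, then $\pi(G)\ge m/(28\sqrt\delta)$, which suffices as $28\sqrt8<80$. We may thus assume that the remaining set $U$ has $e(U)\ge m/2$. Every $w\in U$ has $d_U(w)\ge\delta$, so $n:=|U|\le2m/\delta$.

Let $\lambda_w=d_U(w)^{-h}\le\delta^{-h}$ for $w\in U$, and $\lambda_w=0$ for $w\notin U$. For $u\in U^r$ and $I\subset[r]$, define $F_I(u)$ as in~\eqref{e:F}, but with the term of $w$ multiplied by $\lambda_w$. Expanding as in~\eqref{e:expand}, with $\sigma$ from the first part of Lemma~\ref{l:pattern}, we get
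\begin{equation}\label{e:weighted}
F_\emptyset(u)\le2^rs\,\delta^{-h}+\sum_{I\ne\emptyset}|F_I(u)|.
\end{equation}
The sum of the left side over $u\in U^r$ is $\sum_{w\in U}d_U(w)^{h+1}\ge\delta^h\cdot2e(U)\ge\delta^hm$.

Now fix $I\ne\emptyset$ and $i\in I$. Let $b_w\in\mathbb R^{n^{r-1}}$ be the vector whose coordinate indexed by $(u_j)_{j\ne i}\in U^{r-1}$ is
$$\lambda_w\prod_{j\in I\setminus\{i\}}A_{u_jw}\prod_{j\notin I}|A_{u_jw}|.$$
For $w\in U$ it has $d_U(w)^{r-1}$ nonzero coordinates, each equal to $\pm\lambda_w$, so it is a unit vector. For $w\notin U$ it is zero. The Cauchy--Schwarz inequality and~\eqref{e:vector} give
$$\sum_{u\in U^r}|F_I(u)|=\sum_{v\in U}\Big\|\sum_{w\in V}A_{vw}b_w\Big\|_1\le16\pi(G)\,n^h.$$
Summing~\eqref{e:weighted} over $u\in U^r$ and dividing by $\delta^h$, we find that
$$m\le2^rs\,\frac{n^r}{\delta^{r-1}}+2^{r+4}\,\pi(G)\left(\frac n\delta\right)^h.$$
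Since $n\le2m/\delta$, the first term on the right is at most $4^rsm/(8s)^{2r-1}\le m/2$. Also $n/\delta\le m^{1/(2r-1)}/4$, so the second term is at most $32\pi(G)\,m^{(r-1)/(4r-2)}$. Hence $\pi(G)\ge\frac1{64}m^{1-\frac{r-1}{4r-2}}$, which completes the proof.
\end{proof}

\end{document}
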